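\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\uodd}{\mathfrak u^{\mathrm{odd}}}
\newcommand{\tp}{\mathrm{temp}}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
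\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[An optimal lower bound for residual representations]
{An optimal lower bound for Fourier coefficients of residual representations of symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a lower bound for the wave front sets of residual representations of $\Sp_{2n}$ of Langlands type. It holds for every global Arthur parameter, and it contains the two unconditional theorems of Jiang and Liu on these representations. Their third theorem, on the residues $\CE_{\Delta(\tau,b)\otimes\sigma}$ with $\tau$ symplectic, assumes a conjecture of Ginzburg, Jiang and Rallis. We show that this assumption can be dropped only when $\tau$ lives on $\GL_2$ and $\sigma$ on $\Sp_2$, and we find the best possible unconditional statement for all ranks and all $b$. More generally, our bound is attained for every Arthur partition in which only one part has odd multiplicity.
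\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with adele ring $\BA$, and fix a nontrivial character $\vartheta$ of $F\bs\BA$. Write $G_n=\Sp_{2n}$, and let $P_j$ be its standard parabolic subgroup with Levi factor $\GL_j\times G_{n-j}$.

In \cite{JL16}, Jiang and Liu studied three families of residual representations of $G_n(\BA)$. For two of them they found the largest partition that carries a nonzero Fourier coefficient. For the third they reached the expected answer only under a conjecture. The present paper asks what is true without that conjecture, and for arbitrary Arthur parameters. We first fix the setting and review earlier work. Precise statements follow in Section 2.

\subsection{Arthur parameters and Fourier coefficients}
As in \cite{JL16}, Arthur's classification \cite{Ar13} is used throughout. Each irreducible summand $\pi$ of the discrete spectrum of $G_n(\BA)$ has a parameter
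$$\psi=(\tau_1,b_1)\boxplus\cdots\boxplus(\tau_r,b_r).$$
Here $\tau_i$ is a self-dual cuspidal representation of $\GL_{a_i}(\BA)$, symplectic if $b_i$ is even and orthogonal if $b_i$ is odd. We write
$$\beta=[\beta_1\geq\beta_2\geq\cdots]=[b_1^{a_1}\cdots b_r^{a_r}]$$
for the associated partition of $2n+1$. Let $\beta^-$ be obtained by lowering the last part by one. The Barbasch--Vogan dual $\eta(\beta)$ is the transpose of the largest symplectic partition $\leq\beta^-$.

Let $\fg$ be the Lie algebra of $G_n$ over $F$. For commuting semisimple elements $S,Z\in\fg$ with rational eigenvalues, symbols such as $\fg(S\geq2)$ and $\fg(S=1,Z<0)$ denote sums of joint eigenspaces. Given a unipotent subgroup $V=\exp\fv$ and $f\in\fg$ with $\tr(f[\fv,\fv])=0$, put
$$\varphi^{\fv,f}(g)=\int_{V(F)\bs V(\BA)}\varphi(ug)\,\vartheta(-\tr(f\log u))\,du .$$
If $(e,h,f)$ is an $\mathfrak{sl}_2$-triple and $f$ has Jordan type $p$, then $\varphi^{\fg(h\geq2),f}$ is a \emph{Fourier coefficient attached to $p$}. By an \emph{automorphic module} we mean a subrepresentation $\Pi$, possibly reducible, of the space of automorphic forms. We let $\fp(\Pi)$ be the set of partitions attached to nonzero Fourier coefficients of $\Pi$, and $\fp^m(\Pi)$ the set of its maximal elements in the dominance order.

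\subsection{Jiang's conjecture and earlier work}
Jiang \cite[Conjecture 4.2]{J14} predicted that $\eta(\beta)$ bounds $\fp(\pi)$ for all $\pi$ with parameter $\psi$, and that some such $\pi$ attains the bound. The first half is now known.

\begin{thm}[Jiang--Liu, Theorem 1.3 of \cite{JL24}]\label{upper}
If $\pi$ has parameter $\psi$, then $p\leq\eta(\beta)$ for every $p\in\fp(\pi)$.
\end{thm}

Residual representations with generic cuspidal data are the natural candidates for the second half. The paper \cite{JL16} treats the parameters with only one $b_i>1$, using the residues constructed in \cite{JLZ13}. When that $b_i$ is odd (Cases I and II there), it shows that the residue attains $\eta(\beta)$; see \cite[Theorems 2.1 and 2.5]{JL16}.

In Case III, $\tau$ is symplectic on $\GL_{2k}$, $\sigma$ is generic cuspidal on $G_m$, and $L(\frac12,\tau\times\sigma)\neq0$. The residue $\CE_{\Delta(\tau,b)\otimes\sigma}$ then has
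$$\beta=[(2b)^{2k}1^{2m+1}],\qquad \eta(\beta)=[(2k+2m)(2k)^{2b-1}].$$
For $m\geq 1$, \cite[Theorem 2.7]{JL16} states that $\eta(\beta)$ is attained for all $b$ \emph{provided} that it is attained for $b=1$. This proviso is identified there with \cite[Conjecture 6.1]{GJR04}.

The case $m=0$ is due to Liu \cite{L13}. Ginzburg and Soudry \cite{GS22} treated the residues of Eisenstein series induced from a Speh representation of the Siegel Levi subgroup. For the local form of Jiang's conjecture, see \cite{AC26} and \cite{AIMV26}.

\subsection{The aim of this paper}
We attach to every $\beta$ an explicit partition $\mu(\beta)\leq\eta(\beta)$. Theorem \ref{main1} says that a residual representation of Langlands type with generic data always has a nonzero Fourier coefficient attached to a partition $\geq\mu(\beta)$. It also gives a bound for nongeneric data. Theorem \ref{main2} says that $\mu(\beta)$ is best possible whenever only one part of $\beta$ has odd multiplicity. Theorem \ref{main3} spells this out in Case III, where the proviso above turns out to be false in general.

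The lower bound rests on Lemma \ref{basic}, which raises an orbit whose stabilizer contains a split torus unless the exponents of the constant term are large enough. The raising theorem of Jiang, Liu and Savin \cite{JLS16} applies to nonspecial orbits, whereas this lemma also raises special ones. Its proof uses the deformation of Whittaker pairs of Gomez, Gourevitch and Sahi \cite{GGS17,GGS21}, a form of the root exchange of \cite{GRS11}. The idea of comparing such a torus with exponents goes back, in the local setting, to M{\oe}glin \cite{M96}.

Section 3 contains this lemma, and Section 4 proves the lower bound. Section 5 constructs the extremal examples from Hecke characters of CM fields.

\section{The Main Results}

\subsection{Partitions}
Write $p\cup p'$ for the union of two partitions as multisets; zero parts are discarded. For partitions of the same integer, $p\wedge p'$ is their greatest lower bound. Its partial sums are the minima of those of $p$ and $p'$. Put
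$$\kappa_j(p)=\sum_i\min(p_i,j),\qquad \beta_{\leq j}=\beta_1+\cdots+\beta_j .$$
If $A$ is nilpotent of type $p$, then $\kappa_j(p)=\dim\ker A^j$, which we also denote by $\kappa_j(A)$. We use three facts.
\begin{enumerate}
\item[(P1)] $p\geq p'$ if and only if $\kappa_j(p)\leq\kappa_j(p')$ for all $j$. It suffices to test those $j$ which are parts of $p$.
\item[(P2)] If $p$ is symplectic and $j$ is even, then $\kappa_j(p)$ is even.
\item[(P3)] $\kappa_j(\eta(\beta))\geq2\lfloor\beta_{\leq j}/2\rfloor$ for all $j$.
\end{enumerate}
The second claim in (P1) holds because $\kappa_j(p')$ is concave in $j$, while $\kappa_j(p)$ is linear between the parts of $p$. For (P3), pair off the odd parts of $\beta^-$ in decreasing order, and replace each unequal pair $o>o'$ by $o-1,o'+1$. This gives a symplectic partition $\leq\beta^-$. Only odd partial sums have been lowered, each by at most one.

Let $2m+1$ be the number of odd parts of $\beta$, and let $\ell=\lfloor\beta_1/2\rfloor$. Put
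$$\lambda_l=\#\{i:\beta_i\geq2l\}\qquad(1\leq l\leq\ell),$$
so that $\lambda_1+\cdots+\lambda_\ell=n-m$. Let $\lambda_l^+$ be the least even integer $>\lambda_l$, and $\lambda_l^-$ the greatest even integer $<\lambda_l$. For a symplectic partition $q$ of $2m$, define
$$\xi(\beta,q)=q\cup[\lambda_1^+\lambda_1^-]\cup\cdots\cup[\lambda_\ell^+\lambda_\ell^-],\qquad
\mu(\beta,q)=\eta(\beta)\wedge\xi(\beta,q).$$
When $q=[2m]$ we write $\xi(\beta)$ and $\mu(\beta)$. For even $j$,
\begin{equation}\label{kxi}
\begin{split}
\kappa_j(\xi(\beta,q))&=\kappa_j(q\cup[\lambda_1^2\cdots\lambda_\ell^2])-2\,\#\{l:\lambda_l=j\}\\
&=\kappa_j(q)+2\sum_{i<j}\lfloor\beta_i/2\rfloor+2\lfloor\beta_{j+1}/2\rfloor .
\end{split}
\end{equation}

\subsection{The lower bound}
Consider a cuspidal support $\{\rho_i|\cdot|^{-x_i}\}$ for $\GL_j$, where $\rho_i$ is unitary cuspidal on $\GL_{d_i}$ and $x_i\in\BR$. Its \emph{exponent} is the multiset in which $x_i$ is repeated $d_i$ times.

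Let $\varphi_{P_j}$ be the constant term of $\varphi$, restricted to $\GL_j(\BA)\times G_{n-j}(\BA)$ and multiplied by $\delta_{P_j}^{-1/2}$. Decomposing it by cuspidal support on $\GL_j$ (\cite{MW95,FS98}) gives
$$\varphi_{P_j}=\sum_X\varphi_{P_j,X},$$
where $X$ runs over exponents. By \cite{JS81}, Hecke operators separate cuspidal supports. Hence each $\varphi_{P_j,X}$ is a finite linear combination of right translates of $\varphi_{P_j}$.

For $l\geq1$, let $X_l$ be the multiset of the numbers $\frac{\beta_i+1}2-l$ with $\beta_i\geq2l$. It has $\lambda_l$ elements, all positive, and it is empty for $l>\ell$.

\begin{defn}
Let $C=X_1\cup\cdots\cup X_\ell$. An irreducible summand $\pi$ of the discrete spectrum with parameter $\psi$ is \emph{of Langlands type} if $\varphi_{P_{n-m},C}\neq0$ for some $\varphi\in\pi$. Its \emph{tempered part} $\pi^{\tp}$ is the automorphic module on $G_m(\BA)$ spanned by the functions $\varphi_{P_{n-m},C}(x,\cdot)$. If $m=n$, we set $\pi^{\tp}=\pi$.
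\end{defn}

Thus the constant term must contain the exponent of the Langlands quotient of $\big(\times_{i,x}\tau_i|\cdot|^x\big)\rtimes\sigma$, where $x=\frac{b_i-1}2,\frac{b_i-3}2,\ldots$ runs over positive values. By \cite[Lemmas 4.1, 6.1 and 7.1]{JL16}, each residual representation in that paper has a summand of Langlands type with generic tempered part. Section 5.3 gives further examples.

\begin{thm}\label{main1}
Let $\psi$ be any global Arthur parameter of $G_n$, let $\pi$ be of Langlands type with parameter $\psi$, and let $q\in\fp(\pi^{\tp})$. Then there is $p\in\fp^m(\pi)$ with
$$\mu(\beta,q)\leq p\leq\eta(\beta).$$
In particular, if $\pi^{\tp}$ is generic, then $\pi$ has a nonzero Fourier coefficient attached to a partition $\geq\mu(\beta)$.
\end{thm}

\begin{cor}\label{cor}
If $\pi^{\tp}$ is generic and the $2m$ largest parts of $\beta$ are odd, then $\fp^m(\pi)=\{\eta(\beta)\}$.
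\end{cor}

\begin{proof}
At least $\min(2m,j)$ of $\beta_1,\ldots,\beta_j$ are odd. So \eqref{kxi} gives $\kappa_j(\xi(\beta))\leq\beta_{\leq j}$ for even $j$. All parts of $\xi(\beta)$ are even, so (P1)--(P3) give $\xi(\beta)\geq\eta(\beta)$. Apply Theorems \ref{main1} and \ref{upper}.
\end{proof}

This covers Cases I and II of \cite{JL16}, and the case $m=0$ of \cite{L13}.

\subsection{Optimality}

\begin{thm}\label{main2}
Let $\beta$ be an orthogonal partition of $2n+1$ in which only one part has odd multiplicity, and let $F$ be totally real.
\begin{enumerate}
\item If $[F:\BQ]\geq n$, there is $\pi$ of Langlands type, with partition $\beta$ and with generic cuspidal tempered part, such that $\fp^m(\pi)=\{\mu(\beta)\}$.
\item If $\mu(\beta)\neq\eta(\beta)$, then whatever the degree of $F$, there is $\pi$ of Langlands type, with partition $\beta$ and with generic cuspidal tempered part, such that $\eta(\beta)\notin\fp(\pi)$.
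\end{enumerate}
\end{thm}

\subsection{Case III}
For $k,m,b\geq1$, put
$$\mu_{k,m,b}=[2m]\cup[(2k+2)^t(2k)^{2b-2t}(2k-2)^t],\qquad t=\min(k,m,b).$$

\begin{thm}\label{main3}
Let $k,m,b\geq1$.
\begin{enumerate}
\item Let $\tau$ be a cuspidal representation of $\GL_{2k}(\BA)$ of symplectic type, and $\sigma$ a generic cuspidal representation of $G_m(\BA)$, with $L(\frac12,\tau\times\sigma)\neq0$. Then $\CE_{\Delta(\tau,b)\otimes\sigma}$ has a nonzero Fourier coefficient attached to a partition $\geq\mu_{k,m,b}$.
\item Over every totally real field, including $\BQ$, there are $\tau$ and $\sigma$ as in $(1)$ with $\fp^m(\CE_{\Delta(\tau,b)\otimes\sigma})=\{\mu_{k,m,b}\}$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Part $(1)$]
By Theorem \ref{main1}, it suffices to check that $\mu(\beta)=\mu_{k,m,b}$. Here $\xi(\beta)=[2m]\cup[(2k+2)^b(2k-2)^b]$. For even $j\neq2k$, the partitions $\mu_{k,m,b}$ and $\xi(\beta)$ have the same $\kappa_j$ as $[2m]\cup[(2k)^{2b}]$, and this is at least $\kappa_j(\eta(\beta))$. For $j=2k$, the values of $\kappa_j-4kb$ on $\eta(\beta)$, $\xi(\beta)$ and $\mu_{k,m,b}$ are
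$$0,\qquad 2\min(k,m)-2b,\qquad 2\min(k,m)-2t.$$
So $\kappa_j(\mu_{k,m,b})=\max\big(\kappa_j(\eta(\beta)),\kappa_j(\xi(\beta))\big)$ for all even $j$. All three partitions have even parts, and (P1) gives the claim.
\end{proof}

One has $\mu_{k,m,b}=\eta(\beta)$ exactly when $k=m=1$. In that case the conclusion of \cite[Theorem 2.7]{JL16} holds unconditionally. For every other $(k,m)$ and every $b$, it fails for some $\tau$ and $\sigma$. In particular, \cite[Conjecture 6.1]{GJR04}, in the form quoted in \cite{JL16}, is false. The smallest example is on $\Sp_8$, with $k=b=1$ and $m=2$: its top partition is $[4,4]$, not $[6,2]$. For $k=m$ and $b=1$, the top partition can be $[2k+2,2k,2k-2]$ in place of $[4k,2k]$.

Three limitations should be noted. We do not determine where $\fp^m(\pi)$ lies between the two bounds for given data. We do not claim optimality when $\beta$ has three or more parts of odd multiplicity, unless $\mu(\beta)=\eta(\beta)$. Finally, our examples concern the residual representation itself, and another member of its packet may still attain $\eta(\beta)$.

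\section{A basic lemma}

In this section $\varphi$ is any automorphic form on $G_n(\BA)$, and $W=F^{2n}$ is the symplectic space. The first lemma is a variant of results in \cite{GGS17,GGS21}. We include its short proof.

\begin{lem}\label{neutral}
If $[S,f]=-2f$ and $\varphi^{\fg(S\geq2),f}\neq0$, then $\varphi^{\fg(h\geq2),f}\neq0$ for any $\mathfrak{sl}_2$-triple $(e,h,f)$.
\end{lem}

\begin{proof}
All triples through $f$ are conjugate, so we may choose one with $[S,h]=0$. Then $Z=S-h$ commutes with the triple. Put $S_t=h+tZ$, and let $t$ decrease from $1$ to $0$. The space $\fg(S_t\geq2)$ changes at only finitely many $t$. It contains $\fg(S_{t\pm\epsilon}\geq2)$ for small $\epsilon>0$, so nonvanishing at $t$ implies nonvanishing at $t-\epsilon$.

Suppose that the coefficient at $t+\epsilon$ is nonzero, with $t\geq0$. Fourier expansion along $\fg(S_t=2,Z<0)$ gives $y\in\fg(S_t=-2,Z>0)$ with $\varphi^{\fg(S_t\geq2),f+y}\neq0$. For $z>0$, the map
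$$\ad f:\fg(S_t=0,Z=z)\longrightarrow\fg(S_t=-2,Z=z)$$
is onto, since its source has $h$-weight $\leq0$. By induction on $z$, the element $f+y$ is conjugate to $f$ under $\exp\fg(S_t=0,Z>0)$. This group normalizes $\fg(S_t\geq2)$, so the coefficient at $t$ is nonzero.
\end{proof}

We call a triple \emph{isotropic at $j$} if it preserves a decomposition
$$W=U\oplus W_0\oplus U',\qquad W_0=(U\oplus U')^\perp,$$
in which $U$ and $U'$ are totally isotropic irreducible $\mathfrak{sl}_2$-modules of dimension $j$. If $j$ is an odd part of the Jordan type, this is automatic, because the multiplicity space is symplectic. For a multiset $X$, put $\|X\|=\sum_{x\in X}x$.

\begin{lem}\label{basic}
Let $(e,h,f)$ be of type $p$ and isotropic at $j$, with $\varphi^{\fg(h\geq2),f}\neq0$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $\varphi$ has a nonzero Fourier coefficient attached to some $p'\geq p$ with $\kappa_j(p')<\kappa_j(p)$.
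\item[(b)] For some $X$, the form $\varphi_{P_j,X}$ has a nonzero Whittaker coefficient along $\GL_j$, and
$$\kappa_j(p)\leq2\|X\|+2\lfloor j/2\rfloor .$$
\end{enumerate}
\end{lem}

\begin{proof}
Assume that (a) fails. Let $Z$ act by $1,0,-1$ on $U,W_0,U'$. After conjugation, $\fg(Z\geq0)$ is the Lie algebra of $P_j$. Let $\fs$ be the centralizer of $e$ in $\fg(Z<0)$. For rational $t\geq0$, put $S_t=h+tZ$ and
$$\fv_t=\fg(S_t>1),\qquad\fw_t^\pm=\fg(S_t=1,\pm Z>0),\qquad\fv_{t\pm}=\fv_t+\fw_t^\pm .$$
Then $\fv_{t\pm}=\fg(S_{t\pm\epsilon}>1)$ for small $\epsilon>0$.

\smallskip
\emph{The orbits that can appear.} Let $0\neq x\in\fs$, and let $p'$ be the type of $f+x$. We claim that $p'\geq p$ and $\kappa_j(p')<\kappa_j(p)$.

The torus generated by $Z$ contracts $f+x$ to $f$, so $p'\geq p$. The Slodowy slice at $f$ meets the geometric orbit of $f$ only in $f$, so $p'\neq p$. Now view $W$ as a module over a polynomial ring through $f+x$. It has submodules $U'\subset M=U'+W_0$, and the successive quotients $U',W_0,U$ are the same as for $f$. On nilpotent modules,
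$$\kappa_j=\dim\Hom(U,\cdot)=\dim\Hom(\cdot,U').$$
By left exactness, $\kappa_j(W)\leq\kappa_j(M)+\kappa_j(U)$, with equality only if the identity of $U$ lifts to $W$. Likewise $\kappa_j(M)\leq\kappa_j(U')+\kappa_j(W_0)$, with equality only if the identity of $U'$ extends to $M$. So $\kappa_j(p')=\kappa_j(p)$ would split the filtration and force $p'=p$. This proves the claim.

\smallskip
\emph{Root exchange.} We have
$$\fg(S_t=-1,Z<0)=\fs(S_t=-1)\oplus[f,\fw_t^-],$$
and $\ad f$ is injective on $\fw_t^-$, whose $h$-weights are positive. Let $x\in\fs(-2<S_t<-1)$. Then $f+x$ is orthogonal to $[\fv_{t+},\fv_{t+}]$, so we may expand along $\fw_t^+$. Conjugation by $\exp Y$, with $Y\in\fw_t^-$, preserves $\fv_{t+}$ and shifts the resulting characters by $[Y,f]$. Therefore
\begin{equation}\label{expand}
\varphi^{\fv_t,f+x}(g)=\sum_{y\in\fs(S_t=-1)}\ \sum_{Y\in\fw_t^-}\varphi^{\fv_{t+},f+x+y}(\exp(Y)g).
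\end{equation}
This is the Fourier series of a smooth function, so it converges absolutely and locally uniformly.

We claim that
\begin{equation}\label{vanish}
\varphi^{\fv_t,f+x}=0\qquad\text{for }t\geq0\text{ and }0\neq x\in\fs(-2\leq S_t<-1).
\end{equation}
Let $(t,x)$ be a counterexample. If $x$ has no component of weight $-2$, then \eqref{expand} gives $y$ with $\varphi^{\fv_{t+},f+x+y}\neq0$. Let $t'>t$ be the next value for which $S_{t'}$ has an eigenvalue $\pm1$ or $\pm2$ on $\fg(Z\neq0)$. It exists because the weights of $x$ tend to $-\infty$. Since $\fv_{t'}\subset\fv_{t+}$, the pair $(t',x+y)$ is again a counterexample. After finitely many steps, we reach one in which $x$ has a component $x_0\neq0$ of weight $-2$. The inner integral $\varphi^{\fg(S_t\geq2),f+x_0}$ is then nonzero. Lemma \ref{neutral} and the first claim now give (a), a contradiction. This proves \eqref{vanish}.

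Take $x=0$ in \eqref{expand}. By \eqref{vanish} at $t+\epsilon$, only $y=0$ contributes. Since $f$ is orthogonal to $\fg(Z<0)$, integration over $\fw_t^-\bs\fw_t^-(\BA)$ unfolds to the absolutely convergent integral
\begin{equation}\label{exchange}
\varphi^{\fv_{t-},f}(g)=\int_{\fw_t^-(\BA)}\varphi^{\fv_{t+},f}(\exp(Y)g)\,dY\qquad(t\geq0).
\end{equation}

\smallskip
\emph{Comparison of exponents.} Let $d_0,d_1,d_2$ be the traces of $\ad Z$ on the parts of $\fg(Z>0)$ where $h=0$, $h=1$ and $h\geq2$. The trace on all of $\fg(Z>0)$ is $2\varrho=d_0+2d_1+2d_2$.

Let $a\in G_n(\BA)$ act on $U,W_0,U'$ by $\alpha,1,\alpha^{-1}$, where $\alpha$ is an idele of norm $2$. Say that a function \emph{has weights in} $R\subset\BR$ if it is killed by a nonzero polynomial in left translation by $a$ whose roots have absolute values in $2^R$. Let $R$ be the set of the numbers $\|X\|$ for which $\varphi_{P_j,X}$ has a nonzero Whittaker coefficient along $\GL_j$. Here and in (b), $\varphi$ may be replaced by a right translate under the maximal compact subgroup.

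For large $t$, the integral $\varphi^{\fv_t,f}$ factors through the constant term along $P_j$ and the Whittaker integral on $\GL_j$. So it has weights in $\varrho-R$. Moving $a$ across $\exp Y$ in \eqref{exchange} shifts weights by the trace of $\ad Z$ on $\fw_t^-$. Now
$$\bigoplus_{t>0}\fw_t^-=\fg(h\geq2,Z<0),\qquad\fw_0^-=\fg(h=1,Z<0).$$
There is $w\in G_n(F)$ which commutes with the triple and interchanges $U$ and $U'$. It sends $Z$ to $-Z$, so these two spaces have traces $-d_2$ and $-d_1$. Put $\Phi_\pm=\varphi^{\fv_{0\pm},f}$. Then $\Phi_+$ has weights in $\varrho-d_2-R$, and $\Phi_-$ has weights in $\varrho-d_2-d_1-R$.

On the other hand, $\Phi_-(g)=\Phi_+(wg)$, so $\Phi_-$ also has weights in $-(\varrho-d_2-R)$. By \eqref{expand} at $t=0$, we have $\Phi_+\neq0$, and hence $\Phi_-\neq0$. The two sets of weights must therefore meet. This gives $r,r'\in R$ with
$$r+r'=2\varrho-2d_2-d_1=d_0+d_1 .$$

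Finally, $d_0+d_1$ counts the irreducible $\mathfrak{sl}_2$-summands of $\fg(Z>0)$, each weighted by its $Z$-eigenvalue. The module $\fg(Z=1)\cong U\otimes W_0$ has $\kappa_j(p)-2j$ summands, and $\fg(Z=2)\cong\mathrm{Sym}^2U$ has $\lceil j/2\rceil$. Hence $r+r'=\kappa_j(p)-2\lfloor j/2\rfloor$. The larger of $r$ and $r'$ gives (b).
\end{proof}

The lemma will be applied only to automorphic modules, so the translate allowed in (b) is harmless.

\section{Proof of Theorem \ref{main1}}

Let $\Pi$ be an automorphic module on a group $G_{n'}(\BA)$, and $X$ a multiset with $j$ elements. Take the Whittaker coefficients along $\GL_j$ of the forms $\varphi_{P_j,X}$, for $\varphi\in\Pi$, and fix the $\GL_j$ variable. The resulting functions span an automorphic module $\CD_X\Pi$ on $G_{n'-j}(\BA)$. Define
$$\Pi_0=\pi,\qquad\Pi_l=\CD_{X_l}\Pi_{l-1}\quad(1\leq l\leq\ell).$$

Transfer both $\pi$ and its cuspidal support to $\GL_{2n+1}$, and compare them by \cite{JS81}. This shows that every general linear factor of the cuspidal support is some $\tau_i|\cdot|^{-x}$ with $x\in\frac12\BZ$. Hence all exponents in the constant terms of the $\Pi_l$ lie in $\frac12\BZ$. For such a multiset $X$ and for $u\in\frac12\BZ_{\geq0}$, put
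$$\Gamma_u(X)=\sum_{x\in X}\max(x-u,0).$$
Note that $\Gamma_{u+1}(X_l)=\Gamma_u(X_{l+1})$. The proof has \textbf{three steps}.

\textbf{Step (1).} If $\CD_X\Pi_l\neq0$, then $\Gamma_u(X)\leq\Gamma_u(X_{l+1})$ for all $u$.

\textbf{Step (2).} $q\in\fp(\Pi_\ell)$.

\textbf{Step (3).} There is $p^{(0)}\in\fp(\pi)$ such that, for all even $j$,
$$\kappa_j(p^{(0)})\leq\max\big(\beta_{\leq j},\,\kappa_j(\xi(\beta,q))\big).$$

\begin{proof}[Proof of Theorem \ref{main1}]
Choose $p\in\fp^m(\pi)$ with $p\geq p^{(0)}$. Theorem \ref{upper} gives $p\leq\eta(\beta)$. By (P1), it remains to show that $\kappa_j(p)\leq\kappa_j(\mu(\beta,q))$ for each part $j$ of $p$. For even $j$, this follows from Step (3), (P2) and (P3).

Let $j$ be an odd part. By (P3), it is enough to show $\kappa_j(p)\leq\beta_{\leq j}-1$. This is trivial if $\beta$ has fewer than $j$ parts. Otherwise, put $u=(\beta_j-1)/2\geq0$. Since $p$ is maximal, Lemma \ref{basic} gives $X$ with $\CD_X\pi\neq0$ and $\kappa_j(p)\leq2\|X\|+j-1$. By Step (1),
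$$\|X\|\leq ju+\Gamma_u(X)\leq ju+\Gamma_u(X_1)=\tfrac12(\beta_{\leq j}-j),$$
which gives the required inequality.
\end{proof}

\subsection{Proof of Step (1)}
Fix a finite place $v$ at which the $\tau_i$ are unramified and $\pi_v$ is the unramified representation attached to $\psi_v$. A character of $F_v^\times$ of absolute value $|\cdot|^{-x}$ is said to have exponent $x$. A subquotient of a principal series of $\GL_j(F_v)$ then has a multiset of exponents.

The exponents $\theta$ of $\tau_{i,v}$ are symmetric under $\theta\mapsto-\theta$, and they satisfy $|\theta|<\frac12$ by \cite{JS81}. We avoid the Ramanujan conjecture by rounding. Set $\langle x\rangle=0$ for $x\leq0$. For $x>0$, let $\langle x\rangle$ be $x$ if $x\in\frac12\BZ$, and the nearest integer otherwise. Then
$$\langle x+\theta\rangle+\langle x-\theta\rangle=2\max(x,0)\qquad(x\in\tfrac12\BZ,\ |\theta|<\tfrac12).$$
Extend $\Gamma_u$ to all real multisets by $\Gamma_u(Y)=\sum_{y\in Y}\langle y-u\rangle$. This function is additive and nonnegative. If a cuspidal support made of the $\tau_i|\cdot|^{-x}$ has exponent $X$, and its component at $v$ has exponents $X_v$, then
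\begin{equation}\label{round}
\Gamma_u(X_v)=\Gamma_u(X).
\end{equation}

A character $\chi\circ\det$ of $\GL_d(F_v)$ has exponents $y,y-1,\ldots,y-d+1$ for some $y$. Call $y$ and $d-1-y$ its \emph{ends}. The ends of
\begin{equation}\label{deg}
I=(\chi_1\circ\det)\times\cdots\times(\chi_s\circ\det)\rtimes1_{G_c}
\end{equation}
are those of the $\chi_i\circ\det$, together with $c$ if $c>0$. Let $Y$ be this multiset.

By the geometric lemma (see \cite{Ta95}), the Jacquet module of $I$ along $P_j$ is glued from representations $\rho\otimes I'$. Here $\rho$ is induced from characters cut off at the ends of the factors, and $I'$ is the representation \eqref{deg} formed from what remains. If $\rho$ has a generic subquotient, every piece cut off has length at most one. In that case the exponents $X_v$ of $\rho$ and the ends $Y'$ of $I'$ satisfy
\begin{equation}\label{ends}
X_v\subset Y,\qquad Y'\subset(Y\smallsetminus X_v)\cup(X_v-1).
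\end{equation}

We prove the following by induction on $l$.
\begin{quote}
$(*_l)$ Each irreducible subquotient of $\Pi_l$ at $v$ is a subquotient of some $I$ as in \eqref{deg} whose ends satisfy $\Gamma_u(Y)\leq\Gamma_u(X_{l+1})$ for all $u$.
\end{quote}

The parameter $\psi_v$ is a sum of pairs $(\chi,\beta_i)$ with $\chi$ unramified. If $\chi^2\neq1$, match $(\chi,\beta_i)$ with $(\chi^{-1},\beta_i)$, and take $\chi\circ\det$ on $\GL_{\beta_i}$. Since $\psi_v$ is orthogonal with trivial determinant, the other summands can be matched as $(\chi,\beta_i),(\chi,\beta_{i'})$ with $\beta_i\equiv\beta_{i'}\bmod2$, leaving one summand $(1,2c+1)$. Each such match gives a character of $\GL_{(\beta_i+\beta_{i'})/2}$ with ends $(\beta_i-1)/2$ and $(\beta_{i'}-1)/2$. Then $\pi_v$ is the unramified subquotient of the resulting $I$. Its ends are among the exponents of the $\tau_{i,v}|\cdot|^{-(b_i-1)/2}$, so \eqref{round} gives $(*_0)$.

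An automorphic module is a union of representations of finite length at $v$, and its constant term is a quotient of its Jacquet module. Moreover, $\CD_X\Pi_l$ is a sum of quotients of the Whittaker coinvariants of the $X$-component of the constant term. Hence $(*_l)$, \eqref{round} and the first inclusion in \eqref{ends} prove Step (1) for $l$. For $X=X_{l+1}$, the second inclusion gives
$$\Gamma_u(Y')\leq\Gamma_u(Y)-\Gamma_u(X_{l+1})+\Gamma_{u+1}(X_{l+1})\leq\Gamma_u(X_{l+2}).$$
This is $(*_{l+1})$, and Step (1) is proved.

\subsection{Proof of Step (2)}
We need a local--global statement for $\GL_N$, in the spirit of Howe's argument in \cite{Ho81}. For $0\leq i<N$, let $U_i\subset\GL_N$ be the group of upper unipotent matrices whose off-diagonal entries vanish below row $i$. Let $\vartheta_i(u)=\vartheta(u_{1,2}+\cdots+u_{i,i+1})$, and write $\varphi^{(i)}$ for the $(U_i,\vartheta_i)$-coefficient of $\varphi$.

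\begin{lem}\label{depth}
Let $\Xi\neq0$ be an automorphic module on $\GL_N(\BA)$. Let $d\leq N$ be maximal such that $\varphi^{(d-1)}\neq0$ for some $\varphi\in\Xi$.
\begin{enumerate}
\item The constant term of $\Xi$ for the Levi subgroup $\GL_d\times\GL_{N-d}$ has a nonzero Whittaker coefficient along $\GL_d$.
\item If $Z(\mathfrak m)$ is an irreducible subquotient of $\Xi$ at $v$, in the notation of Zelevinsky's classification, then $\mathfrak m$ has at most $d$ segments.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $d<N$. Expand $\varphi^{(d-1)}$ along row $d$. The nonconstant terms are translates of $\varphi^{(d)}=0$, which proves (1).

For (2), we show by induction on $i$ that if $\varphi^{(i)}$ vanishes on $\GL_N(\BA^v)$, then $\varphi$ maps to zero in the coinvariants $\Xi_{U_i(F_v),\vartheta_i}$. For $i=0$, this holds because $\GL_N(F)\GL_N(\BA^v)$ is dense.

Suppose that $\varphi^{(i+1)}$ vanishes on $\GL_N(\BA^v)$. Let $\varphi'$ be the average of the right translates of $\varphi$ against $\vartheta_{i+1}^{-1}$, over a large compact open subgroup of row $i+1$ at $v$. For $x\in\GL_N(\BA^v)$, expand $\varphi^{(i)}$ along row $i+1$ at $x$. Then $\varphi'^{(i)}(x)$ is the sum of the terms whose characters are $v$-adically close to $\vartheta_{i+1}$. Each of them is $\varphi^{(i+1)}(\gamma x)$ for some $\gamma\in\GL_{N-i-1}(F)$, with $\gamma_v$ so close to $1$ that it fixes $\varphi$. So each term equals $\varphi^{(i+1)}(\gamma^vx)=0$. By induction, $\varphi'$ maps to zero in the coinvariants for $i$, and hence in those for $i+1$. There it has the same image as $\varphi$.

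Taking $i=d$ gives $\Xi_{U_d(F_v),\vartheta_d}=0$. By exactness, all derivatives of $Z(\mathfrak m)$ of order $>d$ vanish. By \cite[Theorem 8.1]{Z80}, the order of the highest nonzero derivative is the number of segments.
\end{proof}

Put $C_l=X_{l+1}\cup\cdots\cup X_\ell$. We show by induction on $l$ that the $C_l$-component of the constant term of $\Pi_l$ has a nonzero Fourier coefficient along $G_m$ attached to $q$. For $l=0$ this is the hypothesis of the theorem, and for $l=\ell$ it is Step (2).

Assume it for some $l<\ell$, and let $N=\#C_l$. These Fourier coefficients, as functions on $\GL_N(\BA)$, span an automorphic module $\Xi\neq0$. Take $d$ from Lemma \ref{depth}. Some component of the constant term of $\Xi$, with exponents $X$ on $\GL_d$ and $X'=C_l\smallsetminus X$ on $\GL_{N-d}$, has a nonzero Whittaker coefficient along $\GL_d$. By transitivity of constant terms, the $X'$-component of the constant term of $\CD_X\Pi_l$ has a nonzero coefficient attached to $q$. So it suffices to prove $X=X_{l+1}$.

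Some subquotient $Z(\mathfrak m)$ of $\Xi$ has in its Jacquet module a subquotient $\rho\otimes\rho'$ with $\rho$ generic, whose exponents $X_v,X'_v$ come from $X,X'$ as in \eqref{round}. By the geometric lemma, $X_v$ consists of the largest exponents of $d$ distinct segments of $\mathfrak m$. By Lemma \ref{depth}(2), there are no other segments. So every element of $X'_v$ has a predecessor in its segment, that is,
$$X'_v\subset(X_v\cup X'_v)-1 .$$
By \eqref{round}, $\Gamma_u(X')\leq\Gamma_{u+1}(C_l)=\Gamma_u(C_{l+1})$. Subtracting from $\Gamma_u(C_l)$ gives $\Gamma_u(X)\geq\Gamma_u(X_{l+1})$, and Step (1) gives the opposite inequality. A multiset in $\frac12\BZ_{>0}$ is determined by the numbers $\Gamma_u$. Hence $X=X_{l+1}$, and Step (2) is proved.

\subsection{Proof of Step (3)}
We construct $p^{(l)}\in\fp(\Pi_l)$ by descending induction, starting from $p^{(\ell)}=q$.

Given $p^{(l)}$ with $l\geq1$, put $j=\lambda_l$ and $p'=p^{(l)}\cup[j^2]$. By the definition of $\Pi_l$, there are $\varphi\in\Pi_{l-1}$ and a triple of type $p'$, isotropic at $j$, with $\varphi^{\fg(h+tZ\geq2),f}\neq0$ for large $t$. Here $Z$ is as in the proof of Lemma \ref{basic}. By Lemma \ref{neutral}, we have $\varphi^{\fg(h\geq2),f}\neq0$.

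If $j$ is odd, or if $\kappa_j(p')\leq\beta_{\leq j}-2(l-1)j$, put $p^{(l-1)}=p'$. Otherwise alternative (b) of Lemma \ref{basic} is impossible, because Step (1) gives
$$2\|X\|+j\leq2\Gamma_0(X_l)+j=\beta_{\leq j}-2(l-1)j$$
whenever $\CD_X\Pi_{l-1}\neq0$. So by alternative (a) and (P2), we can choose $p^{(l-1)}\geq p'$ in $\fp(\Pi_{l-1})$ with $\kappa_j(p^{(l-1)})\leq\kappa_j(p')-2$.

Now consider the partitions $\hat p^{(l)}=p^{(l)}\cup[\lambda_1^2\cdots\lambda_l^2]$ of $2n$. They satisfy
$$q\cup[\lambda_1^2\cdots\lambda_\ell^2]=\hat p^{(\ell)}\leq\cdots\leq\hat p^{(0)}=p^{(0)} .$$
Fix an even $j$. If $\lambda_l=j$, then $\kappa_j(\hat p^{(l)})=\kappa_j(p')+2(l-1)j$. So either $\kappa_j(\hat p^{(l)})\leq\beta_{\leq j}$, or $\kappa_j$ drops by at least $2$ from $\hat p^{(l)}$ to $\hat p^{(l-1)}$. Step (3) now follows from the first line of \eqref{kxi}.

\section{Proof of Theorem \ref{main2} and Part (2) of Theorem \ref{main3}}

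Let $F$ be totally real, and write
$$\beta=[\gamma_1^2\cdots\gamma_s^2]\cup[2c_0+1],\qquad\gamma_1\geq\cdots\geq\gamma_s\geq1 .$$
Exactly $m$ of the $\gamma_i$ are odd. Put $c_i=\lfloor\gamma_i/2\rfloor$ for $1\leq i\leq s$, and $c_{s+1}=0$. For $1\leq J\leq s$, formula \eqref{kxi} reads
\begin{equation}\label{target}
\tfrac12\kappa_{2J}(\xi(\beta))=\min(m,J)+2(c_1+\cdots+c_{J-1})+c_J+\max(c_{J+1},c_0).
\end{equation}

The \emph{excess} of a $\BZ/2$-graded space $B=B^+\oplus B^-$ is $\ex B=\dim B^+-\dim B^-$. Take blocks $B_i$ of dimension $\gamma_i$ for $1\leq i\leq s$, and a block $B_0$ of dimension $2c_0$. An \emph{arrangement} is a row consisting of $B_1,\ldots,B_s$ in any order, followed by $B_0$. The blocks are graded so that those of even dimension have excess $0$, and those of odd dimension have excesses $\pm1$, alternating along the row.

Grade $W=\BC^{2n}=W^+\oplus W^-$ by two Lagrangians. An arrangement defines a self-dual graded flag in $W$. Its successive quotients are the blocks of the row, followed by the duals $B_i^*$, $i\geq1$, in reverse order. Here $\dim(B_i^*)^\pm=\dim B_i^\mp$. The stabilizer $\fq$ of the flag is a $\theta$-stable parabolic subalgebra for $\Sp_{2n}(\BR)$, with Levi subgroup
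\begin{equation}\label{levi}
\prod_{i=1}^s\mathrm U(\dim B_i^+,\dim B_i^-)\times\Sp_{2c_0}(\BR).
\end{equation}
Let $\uodd$ be the noncompact part of its nilradical. It consists of the elements of the nilradical that interchange $W^+$ and $W^-$.

Again there are \textbf{three steps}.

\textbf{Step (1).} For each $J$ with $1\leq J\leq s$, there is an arrangement with
\begin{equation}\label{rank}
\kappa_{2J}(A)\geq\kappa_{2J}(\xi(\beta))\qquad\text{for all }A\in\uodd.
\end{equation}
In Case III, one arrangement works for all $J$.

\textbf{Step (2).} Fix an arrangement at each real place. There is a parameter $\psi$ with partition $\beta$ whose real components are ordered by these arrangements. Its cuspidal constituents are tempered and pairwise distinct, there is only one for each even part, and $L(\frac12,\tau\times\tau')\neq0$ whenever $\tau$ is a symplectic constituent and $\tau'$ an orthogonal one.

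\textbf{Step (3).} This $\psi$ is the parameter of a representation $\pi$ of Langlands type with generic cuspidal tempered part. If \eqref{rank} holds for the arrangement at some real place, then $\kappa_{2J}(p)\geq\kappa_{2J}(\xi(\beta))$ for all $p\in\fp(\pi)$.

\begin{proof}[Proof of Theorem \ref{main2} and Part $(2)$ of Theorem \ref{main3}]
For $J>s$, inequality \eqref{rank} holds for any arrangement, because $A^{2s+1}=0$. Suppose that $[F:\BQ]\geq n$. Since $s\leq n$, we may devote one real place to each $J\leq s$. By Step (3) and (P1), every $p\in\fp(\pi)$ satisfies $p\leq\xi(\beta)$. With Theorem \ref{upper}, this gives $p\leq\mu(\beta)$. Theorem \ref{main1} then shows that $\fp^m(\pi)=\{\mu(\beta)\}$.

If $\mu(\beta)\neq\eta(\beta)$, then (P1) gives $J$ with $\kappa_{2J}(\eta(\beta))<\kappa_{2J}(\xi(\beta))$. One real place suffices for this $J$, and Part (2) of Theorem \ref{main2} follows.

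In Case III, one real place suffices for all $J$. The parameter has a single symplectic constituent $\tau$, and taking the residue of Step (3) in stages gives $\pi=\CE_{\Delta(\tau,b)\otimes\sigma}$.
\end{proof}

\subsection{Proof of Step (1)}
Let $W'$ be stable under a nilpotent operator $A$. Then $A^jW\subset W'+D$, where $\dim D$ is the rank of $A^j$ on $W/W'$. Applying $A^i$ gives
\begin{equation}\label{super}
\kappa_{i+j}(A)\geq\kappa_i(A|_{W'})+\kappa_j(A|_{W/W'})\qquad(i,j\geq0).
\end{equation}

\begin{lem}\label{zigzag}
Let $D_0,\ldots,D_I$, with $I\geq1$, be blocks of an arrangement, listed in the order of the row. Blocks of dimension zero may be inserted freely. Let $\epsilon_i$ be the total excess of the blocks strictly between $D_{i-1}$ and $D_i$, and let $\pm$ be the sign of $(-1)^{I-1}$. Then, for $A\in\uodd$,
$$\tfrac12\kappa_{2I}(A)\geq\dim D_0^++\sum_{0<i<I}\dim D_i+\dim D_I^{\pm}+\sum_{i=1}^I(-1)^{i-1}\epsilon_i .$$
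The same holds after reversing the grading.
\end{lem}

\begin{proof}
The operator $A^{2I}$ is self-adjoint, and $W^+$ is dual to $W^-$. So the left side is the dimension of the kernel of $A^{2I}$ on $W^+$.

Since $A$ induces zero on each block, we may refine the flag by splitting any block into its two graded parts, in either order. For odd $i$, let $Q_i$ be the subquotient made of $D_{i-1}^+$, the blocks between $D_{i-1}$ and $D_i$, and $D_i^+$. For even $i$, let $Q_i$ be made of $(D_i^*)^+$, the duals of those blocks, and $(D_{i-1}^*)^+$, where $B_0^*=B_0$. The $Q_i$ are disjoint subquotients of one graded $A$-stable filtration.

The kernel of $A^2$ on $Q_i^+$ has dimension at least $\ex Q_i$, since $A^2$ factors through $Q_i^-$. Apply \eqref{super} repeatedly to $A^2$ on $W^+$. This gives the lower bound $\sum_i\ex Q_i$, which is the right side.
\end{proof}

Fix $J\leq s$. Let $o$ be the number of odd integers among $\gamma_1,\ldots,\gamma_{J-1}$, and put
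$$I_0=\min(m,J)-o,\qquad I=\max(I_0,1).$$
Choose $I-1$ even blocks among $B_1,\ldots,B_{J-1}$, and call them $D_1,\ldots,D_{I-1}$. Place the other $J-I$ of these blocks at the start of the row. Let $D_0=B_J$. Let $D_I=B_{J+1}$ if $c_{J+1}>c_0$, and $D_I=B_0$ otherwise.

The blocks $B_J,\ldots,B_s$ include $m-o\geq I_0$ odd ones. If $I_0=0$, or if $I_0=1$ and both $D_0$ and $D_1$ are odd, place $D_0$ and $D_1$ next to each other. Otherwise, insert unused odd blocks so that each stretch from $D_{i-1}$ to $D_i$, endpoints included, contains exactly one odd block. In all cases, put the remaining $B_i$, $i\geq1$, just before $D_0$.

Remove the first $J-I$ blocks and their duals, and let $A'$ be the operator induced on what is left. The odd blocks alternate in sign. So Lemma \ref{zigzag}, with the grading reversed if necessary, gives
$$\tfrac12\kappa_{2I}(A')\geq c_J+\max(c_{J+1},c_0)+\sum_{0<i<I}\dim D_i+I_0 .$$
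By \eqref{super}, $\frac12\kappa_{2J}(A)$ exceeds $\frac12\kappa_{2I}(A')$ by at least the total dimension of the first $J-I$ blocks. Since
$$\gamma_1+\cdots+\gamma_{J-1}=2(c_1+\cdots+c_{J-1})+o,$$
we obtain the value \eqref{target}.

In Case III we have $c_0=0$, with $k$ blocks $\mathsf T$ of dimension $2b$ and $m$ blocks $\mathsf S$ of dimension $1$. Use the row
$$(\mathsf T\mathsf S)^m\,\mathsf T^{k-m}\quad\text{if }m\leq k,\qquad(\mathsf S\mathsf T)^k\,\mathsf S^{m-k}\quad\text{if }m>k.$$
Insert zero blocks at both ends and between any two adjacent blocks $\mathsf S$. For $J\leq\max(k+1,m)$, let $D_0,\ldots,D_J$ be consecutive among the blocks other than $\mathsf S$. Start at the first $\mathsf T$ if $J\leq k$, and at the first zero block if $J>k$. Then $\min(m,J)$ consecutive gaps contain one $\mathsf S$ each, and the other gaps are empty. Lemma \ref{zigzag} gives
$$\tfrac12\kappa_{2J}(A)-\min(m,J)\geq
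\begin{cases}2bJ,&J<k,\\ 2bk-b,&J=k,\\ 2bk,&J>k.\end{cases}$$
This agrees with \eqref{target}. At $J=\max(k+1,m)$ it gives $A^{2J}=0$, which covers all larger $J$. Step (1) is proved.

\subsection{Proof of Step (2)}
Let $E'/F'$ be a CM quadratic extension of a totally real field. Call a unitary Hecke character $\chi$ of $E'$ \emph{conjugate symplectic} if its restriction to $\BA_{F'}^\times$ is the quadratic character $\omega_{E'/F'}$. We use three facts.
\begin{enumerate}
\item[(H1)] The product of the groups $E_w'^\times/F_w'^\times$ over all nonsplit places $w$ is compact, and it embeds in $\BA_{E'}^\times/E'^\times\BA_{F'}^\times$. So a character of the latter group can be prescribed at finitely many nonsplit places and made trivial at all other nonsplit places.
\item[(H2)] Use an additive character trivial on $E'+\BA_{F'}$. The local root numbers of a conjugate symplectic $\chi$ are then signs, and they equal $1$ at split places. At an odd inert place the sign is $(-1)^{a(\chi_w)}$, up to a factor independent of $\chi$, where $a$ is the conductor exponent. This follows from \cite[Proposition 5.1]{GGP12} by an unramified quadratic twist.
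\item[(H3)] (\cite[Theorem 1.1]{BHTY25}; see also \cite[Theorem A]{Hs14}.) Let $\chi$ be conjugate symplectic, and let $\mathfrak l$ be a degree one prime of $F'$ unramified in $E'$. Let $\nu$ run over the finite order characters of the anticyclotomic $\BZ_l$-extension of $E'$ unramified outside $\mathfrak l$, where $l$ is the residue characteristic. Then $L(\frac12,\chi\nu)\neq0$ for all but finitely many of those $\nu$ for which $\chi\nu$ has root number $1$.
\end{enumerate}

At each real place $v$, choose numbers $t_{i,v}\in\frac{\gamma_i-1}2+\BZ$ for $1\leq i\leq s$. We require that they exceed $2n$ and decrease along the row at $v$ in steps larger than $2n$. This is the meaning of ``ordered'' in Step (2).

Fix a CM quadratic extension $E/F$. For each even $\gamma$ occurring among the $\gamma_i$, say $k_\gamma$ times, fix a totally real cyclic extension $F_\gamma/F$ of degree $k_\gamma$, and put $E_\gamma=EF_\gamma$. By the Chebotarev theorem, there is a set $\Sigma$ of $2m+1$ odd places of $F$, with large residue fields, which are inert in $E$ and split completely in every $F_\gamma$.

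For each odd $\gamma_i$, use (H1) to choose a character $\zeta_i$ of $\BA_E^\times/E^\times\BA^\times$ with component $(z/|z|)^{2t_{i,v}}$ at each real place $v$. We also require that the $2m+1$ characters in $\CZ=\{1\}\cup\{\zeta_i^{\pm1}\}$ be at most tamely ramified and pairwise distinct at each place of $\Sigma$. Let $\tau_{\zeta_i}$ be the automorphic induction of $\zeta_i$. It is cuspidal and orthogonal on $\GL_2$, with central character $\omega_{E/F}$.

For each even $\gamma$, choose a conjugate symplectic character $\chi$ of $E_\gamma$. By (H1), we may take its components at the $k_\gamma$ places above each real $v$ to be the $(z/|z|)^{2t_{i,v}}$ with $\gamma_i=\gamma$. View the elements of $\CZ$ as characters of $E_\gamma$ through the norm. We claim that $\chi$ can be chosen with
\begin{equation}\label{nonzero}
L(\tfrac12,\chi\zeta)\neq0\qquad\text{for all }\zeta\in\CZ.
\end{equation}

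Assign to each $\zeta\in\CZ$ its own place of $\Sigma$, and a place $w$ of $F_\gamma$ above it. At $w$, first take $\chi_w=\chi_0\zeta_0$. Here $\chi_0$ is the unramified quadratic character, and $\zeta_0$ is a tame character of $E_{\gamma,w}^\times/F_{\gamma,w}^\times$ which is not a component of any element of $\CZ$. Then $a(\chi_w\zeta'_w)=1$ for all $\zeta'\in\CZ$. Replacing $\zeta_0$ by $\zeta_w^{-1}$ changes this exponent to $0$ for $\zeta'=\zeta$, and for no other $\zeta'$. By (H1) and (H2), we can therefore change the root number of each $\chi\zeta$ separately. Make them all equal to $1$.

Now apply (H3) with $\mathfrak l$ odd and split in $E_\gamma$. The characters $\nu$ are trivial at all nonsplit places, so they change neither the root numbers nor the archimedean components. Replacing $\chi$ by a suitable $\chi\nu$ gives \eqref{nonzero}.

Let $\tau^{(\gamma)}$ be the automorphic induction of $\chi$ to $\GL_{2k_\gamma}$ over $F$, formed in two cyclic stages by \cite{AC89}. It is cuspidal because the $t_{i,v}$ are positive and distinct. It is symplectic because the induction from $E_\gamma$ to $F_\gamma$ has trivial determinant. Put $\omega=\omega_{E/F}^m$ and
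$$\psi=(\omega,2c_0+1)\ \boxplus\ \mathop{\boxplus}_{\gamma_i\ \mathrm{odd}}(\tau_{\zeta_i},\gamma_i)\ \boxplus\ \mathop{\boxplus}_{\gamma\ \mathrm{even}}(\tau^{(\gamma)},\gamma).$$
This is a parameter of $G_n$ with partition $\beta$, and its constituents are tempered and pairwise distinct. Finally,
$$L(z,\tau^{(\gamma)}\times\omega)=L(z,\chi),\qquad L(z,\tau^{(\gamma)}\times\tau_{\zeta_i})=L(z,\chi\zeta_i)L(z,\chi\zeta_i^{-1}).$$
So \eqref{nonzero} completes Step (2).

\subsection{Proof of Step (3)}
Write $\psi=\boxplus_i(\tau_i,b_i)$ again. By \cite[Theorem 3.1]{GRS11}, there is a generic cuspidal $\sigma$ on $G_m(\BA)$ whose transfer is the sum of the orthogonal $\tau_i$. By \cite{Ar13}, it is tempered at all places. Consider
$$I(\Lambda)=\big(\times_{i,x}\tau_i|\cdot|^x\big)\rtimes\sigma,$$
where $x=\frac{b_i-1}2,\frac{b_i-3}2,\ldots$ runs over positive values and the factors are in decreasing order of $x$. Each local component is a standard module. Let $E(\varphi,z)$ be the cuspidal Eisenstein series, with one variable $z_{i,x}$ for each factor, so that $\Lambda$ is the point $z_{i,x}=x$. We take its residue in the standard way; see \cite[I.4.11 and IV.1]{MW95}.

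The operators $M(w,z)$ in the constant term are products of rank one operators, one for each positive root made negative by $w$. Those for roots vanishing on $\Lambda$ are holomorphic there. For the other roots the local integrals converge, by temperedness. So the poles at $\Lambda$ come from the partial $L$-functions
$$L(z_{i,x}\pm z_{i',x'},\tau_i\times\tau_{i'}),\qquad L(z_{i,x},\tau_i\times\sigma)\,L(2z_{i,x},\tau_i,\wedge^2);$$
the denominators are evaluated to the right of $1$. By Step (2), none of these functions vanishes at $\Lambda$. Their poles are simple, and occur exactly for the roots $z_{i,x}-z_{i,x-1}$ and for the roots $z_{i,x}$ with $x\in\{\frac12,1\}$. These roots form a basis $\Delta$, and $\Lambda$ is a combination of them with positive coefficients.

Multiply $E(\varphi,z)$ by the equations of these hyperplanes, and evaluate at $\Lambda$. Only the $w$ with $w\Delta<0$ survive in the constant term. For such $w$, the point $w\Lambda$ is a positive combination of a basis of negative roots, so the residue is square integrable. Distinct $w$ give distinct cuspidal data, so there is no cancellation. The term of the shortest $w$ with $w\Lambda=-\Lambda$ is a nonzero multiple of the product of the local long intertwining operators. Hence the residue is a nonzero unitary quotient of $I(\Lambda)$. It is therefore the tensor product $\pi$ of the local Langlands quotients. It has parameter $\psi$, it is of Langlands type, and $\pi^{\tp}=\sigma$.

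Let $v$ be real. Then $\sigma_v$ is a generic discrete series representation, so all simple roots of its chamber are noncompact (\cite{V78}). This means that the signs of its Harish-Chandra parameter alternate along the decreasing numbers $t_{i,v}$ with $\gamma_i$ odd. Grade the arrangement at $v$ by these signs; inequality \eqref{rank} is unaffected by reversing the grading.

Let $A_\fq(\lambda)$ be the cohomologically induced module with the infinitesimal character of $\pi_v$. Its Langlands data are given by \cite[Theorem 6.16]{VZ84}; see also \cite{AJ87}. The $i$-th unitary factor of \eqref{levi} contributes the discrete series of $\GL_2(\BR)$ with parameter $\pm t_{i,v}$, twisted by the positive exponents $\frac{\gamma_i-1}2,\frac{\gamma_i-3}2,\ldots$. The symplectic factor contributes $\mathrm{sgn}^m|\cdot|^x$ for $x=c_0,\ldots,1$. The tempered datum is the discrete series of $\Sp_{2m}(\BR)$ whose signs are the excesses of the odd blocks. These are the Langlands data of $\pi_v$, so $\pi_v\cong A_\fq(\lambda)$.

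The associated variety of the annihilator of $A_\fq(\lambda)$ is the closure of $\Sp_{2n}(\BC)\cdot\uodd$; see \cite{Tr05} and \cite[Theorem 8.4]{V91}. A nonzero Fourier coefficient of $\pi$ for a triple $(e,h,f)$ gives a generalized Whittaker functional on $\pi_v$. By Matumoto's theorem \cite{Ma87}, $f$ then lies in that variety. A lower bound on $\dim\ker A^{2J}$ is a closed condition which is invariant under conjugation. So \eqref{rank} holds for $f$, and Step (3) is proved.

\begin{thebibliography}{BHTY25}

\bibitem[AIMV26]{AIMV26} J. Adams, A. Ionov, L. Mason-Brown and D. Vogan, \emph{The unitarity of Arthur packets for real reductive groups}, arXiv:2606.01609.

\bibitem[AJ87]{AJ87} J. Adams and J. Johnson, \emph{Endoscopic groups and packets of non-tempered representations}, Compositio Math. 64 (1987).

\bibitem[Ar13]{Ar13} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloquium Publications 61, 2013.

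\bibitem[AC89]{AC89} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

\bibitem[AC26]{AC26} H. Atobe and D. Ciubotaru, \emph{Endoscopic transfer and the wavefront upper bound conjecture}, arXiv:2602.22504.

\bibitem[BHTY25]{BHTY25} A. Burungale, W. He, Y. Tian and X. Ye, \emph{Mod $\ell$ non-vanishing of self-dual Hecke $L$-values over CM fields and applications}, arXiv:2508.19706.

\bibitem[FS98]{FS98} J. Franke and J. Schwermer, \emph{A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann. 311 (1998).

\bibitem[GGP12]{GGP12} W. T. Gan, B. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).

\bibitem[GJR04]{GJR04} D. Ginzburg, D. Jiang and S. Rallis, \emph{On the nonvanishing of the central value of the Rankin--Selberg $L$-functions}, J. Amer. Math. Soc. 17 (2004).

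\bibitem[GRS11]{GRS11} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GS22]{GS22} D. Ginzburg and D. Soudry, \emph{Top Fourier coefficients of residual Eisenstein series on symplectic or metaplectic groups, induced from Speh representations}, Res. Number Theory 8 (2022).

\bibitem[GGS17]{GGS17} R. Gomez, D. Gourevitch and S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compositio Math. 153 (2017).

\bibitem[GGS21]{GGS21} R. Gomez, D. Gourevitch and S. Sahi, \emph{Whittaker supports for representations of reductive groups}, Ann. Inst. Fourier 71 (2021).

\bibitem[Ho81]{Ho81} R. Howe, \emph{Automorphic forms of low rank}, Lecture Notes in Math. 880, 1981.

\bibitem[Hs14]{Hs14} M.-L. Hsieh, \emph{On the $\mu$-invariant of anticyclotomic $p$-adic $L$-functions for CM fields}, J. Reine Angew. Math. 688 (2014).

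\bibitem[JS81]{JS81} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

\bibitem[J14]{J14} D. Jiang, \emph{Automorphic integral transforms for classical groups I: endoscopy correspondences}, Contemp. Math. 614 (2014).

\bibitem[JL16]{JL16} D. Jiang and B. Liu, \emph{On Fourier coefficients of certain residual representations of symplectic groups}, Pacific J. Math. 281 (2016); arXiv:1412.7548.

\bibitem[JL24]{JL24} D. Jiang and B. Liu, \emph{On wavefront sets of global Arthur packets of classical groups: upper bound}, J. Eur. Math. Soc. (2024), DOI 10.4171/JEMS/1446; arXiv:2107.14429.

\bibitem[JLS16]{JLS16} D. Jiang, B. Liu and G. Savin, \emph{Raising nilpotent orbits in wave-front sets}, Represent. Theory 20 (2016).

\bibitem[JLZ13]{JLZ13} D. Jiang, B. Liu and L. Zhang, \emph{Poles of certain residual Eisenstein series of classical groups}, Pacific J. Math. 264 (2013).

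\bibitem[L13]{L13} B. Liu, \emph{Fourier coefficients of automorphic forms and Arthur classification}, Ph.D. thesis, University of Minnesota, 2013.

\bibitem[Ma87]{Ma87} H. Matumoto, \emph{Whittaker vectors and associated varieties}, Invent. Math. 89 (1987).

\bibitem[M96]{M96} C. M{\oe}glin, \emph{Front d'onde des repr\'esentations des groupes classiques $p$-adiques}, Amer. J. Math. 118 (1996).

\bibitem[MW95]{MW95} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, 1995.

\bibitem[Ta95]{Ta95} M. Tadi\'c, \emph{Structure arising from induction and Jacquet modules of representations of classical $p$-adic groups}, J. Algebra 177 (1995).

\bibitem[Tr05]{Tr05} P. Trapa, \emph{Richardson orbits for real classical groups}, J. Algebra 286 (2005).

\bibitem[V78]{V78} D. Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. 48 (1978).

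\bibitem[V91]{V91} D. Vogan, \emph{Associated varieties and unipotent representations}, Progr. Math. 101, 1991.

\bibitem[VZ84]{VZ84} D. Vogan and G. Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984).

\bibitem[Z80]{Z80} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
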